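\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aopt}{\mathsf{A}_{\rm opt}}
\newcommand{\Aavg}{\mathsf{A}_{\rm avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\algrule}{\noindent\rule{\columnwidth}{0.5pt}}

\title{\LARGE\bf The Shannon Limit of Distributed Optimization under Noisy Information Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient tracking can be made exact under persistent information-sharing noise, but its linear rate is lost, and the best known mean-square error after $k$ rounds is $O(1/k)$. This paper asks how fast any algorithm can be when every message is noisy and the transmit power is bounded. We first show that smooth strongly convex problems can be solved at an accelerated linear rate, almost surely, on unknown time-varying directed graphs. We then characterize the best rate on every directed network of Gaussian links, in two regimes. For a fixed problem that is twice differentiable at its solution, the optimal convergence exponent is exactly that of average consensus. It is independent of the condition number $\kappa$ and lies between one half of the min-cut Shannon capacity and that capacity. For a fixed accuracy $\varepsilon$ in high dimension, the optimal number of rounds is $\tau\sqrt\kappa\ln(1/\varepsilon)$, up to a factor logarithmic in the number of agents. Here $\tau$ is the time needed to move one nat per coordinate between the slowest ordered pair of agents. The converse results hold for arbitrary algorithms, with no span, oracle or linearity assumption.
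\end{abstract}

\section{Introduction}

In distributed optimization, $m\ge2$ networked agents solve
\begin{equation}\label{eq:problem}
\min_{\theta\in\R^d}F(\theta)\triangleq\frac1m\sum_{i=1}^m f_i(\theta),
\end{equation}
where only agent $i$ knows $f_i$. With exact messages and smooth strongly convex objectives, gradient tracking converges linearly on directed and time-varying graphs \cite{nos,pushpull}. Physical links add noise to every message, however, and this noise builds up in the tracking variable.

Several remedies are known. Decaying coupling weights restore exactness for consensus-based methods \cite{sn,rtm}. Pu \cite{pu} stopped the build-up by tracking cumulative gradients, at the price of a steady-state error. Wang and Ba\c{s}ar \cite{wb} obtained almost sure convergence to an optimum on a fixed directed graph. Their result gives no rate, and it needs a left eigenvector that is either known or estimated over noise-free links. Later work reached the mean-square rates $O(k^{-1+\epsilon})$ \cite{zsl} and $O(1/k)$ \cite{zl}. When the eigenvector messages are noisy too, a rate close to $O(k^{-1/3})$ was recently proved \cite{wwc}. Power-limited links were studied in \cite{saha}, also with sublinear rates. These results leave open how much speed the noise must cost, and which property of the network decides it.

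Coding theory suggests that more is possible. Finitely many bits per round preserve linear convergence on noiseless links \cite{msl}, interactive protocols on fixed undirected graphs can be protected from noise \cite{rs}, and tree codes speed up consensus over erasure channels \cite{sh}. Composing such results gives some linear rate on a fixed undirected graph, but does not identify the best one. Information-theoretic converses are known for computing functions of local data \cite{asd,xr}. For optimization, the unconditional bounds of \cite{tl,ak} do not grow with the condition number. The bounds that capture conditioning or network cuts \cite{as,scaman,tyurin} restrict the algorithm to span-type operations, which rules out error-correcting codes. Removing such restrictions was posed as an open problem in \cite{as}.

This paper makes four contributions. 1) We give an algorithm that converges almost surely at an accelerated linear rate under persistent noise of bounded variance (Theorem~\ref{th:linear}). It uses bounded power, needs no noise-free channel, and allows unknown time-varying directed graphs, which \cite{wb} left for future work. 2) We prove that, on every directed Gaussian network, the best almost sure exponent for problems twice differentiable at the solution equals the best exponent for averaging (Theorem~\ref{th:exponent}). The min-cut capacity determines it within a factor of two. 3) We determine the minimax number of rounds in high dimension on every such network, up to a factor $O(\ln m)$ (Theorem~\ref{th:minimax}). It is governed by a quickest-flow time, which can be much larger than both the diameter and the inverse min-cut. 4) For the converse we prove a one-directional data-processing inequality for random rotations (Lemma~\ref{le:key}). It treats delay and capacity together, and it applies even when the reverse direction is very fast.

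Sec.~\ref{se:form} sets up the model. Sec.~\ref{se:approach} describes the algorithm, and Sec.~\ref{se:conv} proves its convergence. Sec.~\ref{se:exponent} and Sec.~\ref{se:minimax} establish the two optimality results. Sec.~\ref{se:concl} discusses limitations.

{\bf Notations:} We write $[m]=\{1,\dots,m\}$, $\Z_p$ for the integers modulo $p$, and $\mathbf e_l$ for the $l$th coordinate vector. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm. All projections are orthogonal, and $P_S$ projects onto the subspace $S$. Vectors are rounded entrywise. Information is measured in nats.

\section{Problem Formulation and Preliminaries}\label{se:form}

\begin{assumption}\label{as:f}
Each $f_i$ is convex and differentiable. The function $F$ has an $L$-Lipschitz gradient, is $\mu$-strongly convex with $\mu\ge0$, and has a minimizer $\theta^*$ with $\|\theta^*\|\le R$. If $\mu>0$, we put $\kappa=L/\mu$.
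\end{assumption}

In round $k$, agent $i$ sends a vector $w_{ij}^k\in\R^d$ on each outgoing link $(i,j)$, and agent $j$ receives
\[
w_{ij}^k+\zeta_{ij}^k,\qquad\text{where }\|w_{ij}^k\|^2\le Pd .
\]
The power $P>0$ is arbitrary but fixed. Without such a limit, amplification would remove the noise.

An \emph{algorithm} is any collection of measurable rules by which agent $i$ forms its signals and its estimate $\theta_i^k$ from $f_i$, its received signals, and a common random seed. The seed is independent of the objectives and the noise. Each agent knows its index and $m,d,P,L,\mu,R$. We consider two network models, the second a special case of the first.

\begin{assumption}\label{as:gen}
The links form a deterministic sequence of directed graphs whose union over any $T_0$ consecutive rounds is strongly connected. The noise vectors are independent, have zero mean, and satisfy $\E\|\zeta_{ij}^k\|^2\le d\sigma^2$. The agents know $T_0$ and $\sigma$ but need not know the graphs.
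\end{assumption}

\begin{assumption}\label{as:gauss}
The graph is fixed and strongly connected, and the $\zeta_{ij}^k\sim N(0,\sigma_{ij}^2I)$ are independent, with $\sigma_{ij}>0$. The agents know the graph and the variances.
\end{assumption}

Under Assumption~\ref{as:gauss}, the capacity of a link per coordinate is
\[
c_{ij}^{(d)}=\frac1d\sup_{\|w\|^2\le Pd}I(w;w+\zeta_{ij})
\le c_{ij}\triangleq\frac12\ln\Big(1+\frac{P}{\sigma_{ij}^2}\Big),
\]
and $c_{ij}^{(d)}\to c_{ij}$ as $d\to\infty$. Absent links have capacity zero. The \emph{min-cut capacity} is
\[
C_d=\min_{\emptyset\ne A\subsetneq[m]}\ \sum_{i\in A,\,j\notin A}c_{ij}^{(d)} .
\]

The time-expanded graph \cite{ff} has arcs $(i,k)\to(j,k+1)$ of capacity $c_{ij}$ and storage arcs $(i,k)\to(i,k+1)$ of infinite capacity. Let $\phi_{ab}(t)$ be its maximum flow from $(a,0)$ to $(b,t)$. Sending two flows one after the other shows that
\begin{equation}\label{eq:super}
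\phi_{ab}(t+t')\ge\phi_{ab}(t)+\phi_{ab}(t').
\end{equation}
The \emph{quickest-flow time} is
\[
\tau=\min\{t:\ \phi_{ab}(t)\ge1\text{ for all }a\ne b\}.
\]

\begin{remark}\label{re:tau}
On a bidirected line with equal capacities $c$, we have $\tau=m-2+\lceil1/c\rceil$. Now take a directed ring of unit capacities, and add all other links with capacity $m^{-3}$. The diameter is one and every cut has $\sum c_{ij}\ge1$, yet $\tau=m-1$.
\end{remark}

We use three standard facts.

(F1) \emph{Channel coding} \cite{egk}. For fixed $d$, every rate below $dc_{ij}^{(d)}$ per round is achievable on link $(i,j)$, with maximal error probability tending to zero as the number of rounds grows. In a single round, $dc_{ij}/2$ nats can be sent with maximal error probability tending to zero as $d\to\infty$.

(F2) \emph{Cut-set bound} \cite{egk,xr}. Let the local data be independent and let $a\in A$. Given the seed and the data of all agents other than $a$, the signals received outside $A$ in $H$ rounds carry at most $dH\sum_{i\in A,j\notin A}c_{ij}^{(d)}$ nats about the data of $a$.

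(F3) \emph{Linear network coding} \cite{jaggi}. Suppose a source in an acyclic multigraph has $N$ edge-disjoint paths to each of $m$ sinks, and $p>m$ is prime. Then a $\Z_p$-linear code with one symbol per edge delivers $N$ source symbols to all sinks. Reversing the edges and transposing the local maps turns the transfer matrix $[I\ \cdots\ I]^T$ into $[I\ \cdots\ I]$, so the reversed network computes a sum \cite{rd}.

\section{The Proposed Approach}\label{se:approach}

Near the optimum the local gradients may be large, but their sum is small. A small sum can be recovered from short additive hashes of its terms. The agents therefore need no tracking variable in which noise could accumulate. Additive encoding of sums goes back to \cite{km}, and modular encoding was used for decentralized training in \cite{moniqua}. The remaining errors are removed by checks and rollbacks on dyadic blocks, an idea from interactive coding \cite{schulman}.

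Fix a prime $p\ge16m$. An \emph{$(N,H,\delta)$-adder} is an $H$-round protocol after which, for any inputs $u_i\in\Z_p^N$, all agents output $\sum_iu_i$ with probability at least $1-\delta$.

In a \emph{sum query of radius $B$}, each agent supplies $v_i\in\Z^d$. The answer is $\sum_iv_i$ if this vector has norm at most $B$, and the symbol $\bot$ otherwise. A \emph{program} specifies each agent's next $v_i$ as a function of $f_i$, a reserved part of the seed, and the list of earlier answers. It also specifies an estimate as a function of that list. Its run with correct answers is the \emph{ideal run}, and it is defined arbitrarily on other lists.

Algorithm~1 executes a program over the noisy network. It uses $\delta\le1/100$, a $(1,H_0,1/8)$-adder, and an $(N,H,\delta/2)$-adder with
\begin{equation}\label{eq:hash}
(5B/\sqrt d+3)^d\,(2m/p)^N\le\delta/2 .
\end{equation}

\algrule

\noindent\textbf{Algorithm 1: Executing a program over noisy links}

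\noindent{\bf for} slot $n=1,2,\dots$ {\bf do}
\begin{enumerate}
\item[a)] Agent $i$ computes $v_i$ from the answers in the slots it has not erased.
\item[b)] Fresh uniform $\omega_1,\dots,\omega_N\in[0,1)^d$ are read from the seed. Agent $i$ feeds $u_i=(\lfloor p\ip{\omega_l}{v_i}\rfloor\bmod p)_{l\le N}$ to the adder and obtains $s_i$.
\item[c)] Agent $i$ records as its answer the lexicographically first $v\in\Z^d$ with $\|v\|\le B$ such that, for all $l$,
\begin{equation}\label{eq:match}
\lfloor p\ip{\omega_l}{v}\rfloor-s_{i,l}\in\{0,\dots,m-1\}\pmod p .
\end{equation}
If there is none, it records $\bot$.
\item[d)] For each $\ell\ge1$ with $2^\ell\mid n$, in increasing order, the agents check the last $2^\ell$ slots as described below. An agent whose verdict is negative erases these slots.
\item[e)] If $4^\ell<n\le4^{\ell+1}$ and $2^\ell\mid n$ for some $\ell$, each agent updates its reported estimate from its current list.
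\end{enumerate}
\algrule

A slot is \emph{sound} in two cases. Either all agents have erased it, or none has, $s_j=\sum_iu_i$ for every $j$, and the resulting common answer is $\bot$ or $\sum_iv_i$.

Soundness can be expressed by linear equations. Set an agent's records of an erased slot to zero, and read $\bot$ as $0$. We require that each agent's erasure flag equal that of agent~1, that $s_j=\sum_iu_i$ for every $j$, and that
\[
\text{answer}_1=\sum_iv_i\,\mathbf 1[\text{answer}_i\ne\bot].
\]
Hence all slots of a block are sound if and only if $\sum_iw_i=0$, where $w_i$ is known to agent $i$ and lies in a group $\Z^{n_1}\times\Z_p^{n_2}$.

To \emph{test} this, the agents draw a fresh uniform $\omega$ from $[0,1)^{n_1}\times\{0,\frac1p,\dots,\frac{p-1}p\}^{n_2}$ and add the symbols $\lfloor p\ip\omega{w_i}\rfloor\bmod p$ with the short adder. An agent passes the test if its output is in $\{0,-1,\dots,1-m\}$. A \emph{check} of $2^\ell$ slots is the majority of $8\lceil\ln(8^\ell/\delta)\rceil+1$ tests.

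Our first program is built from the following epoch. It is Nesterov's method \cite{nesterov} with unbiased rounding; that acceleration tolerates unbiased compression is known from \cite{adiana}.

\algrule

\noindent\textbf{Algorithm 2: $\mathrm{Epoch}(\theta,\rho,M)$, with $B=2m\sqrt d$}

\noindent Set $x_0=z_0=\theta$. {\bf for} $l=0,\dots,M-1$ {\bf do}
\begin{enumerate}
\item[a)] Put $y_l=\frac{lx_l+2z_l}{l+2}$ and $\lambda_l=\frac{L\rho}{(l+1)\sqrt M}$. Agent $i$ rounds each entry of $\sqrt d\,\nabla f_i(y_l)/\lambda_l$ up or down at random, without bias, to obtain $v_i\in\Z^d$.
\item[b)] Query $\sum_i\lfloor v_i/2^t\rfloor$ for $t=0,1,\dots$ until the answer is not $\bot$. Then recover $\sum_iv_i$ by $t$ more queries, one for each discarded binary digit. These have inputs in $\{0,1\}^d$ and never return $\bot$.
\item[c)] Put $g_l=\frac{\lambda_l}{m\sqrt d}\sum_iv_i$, $x_{l+1}=y_l-g_l/L$, and $z_{l+1}=z_l-\frac{l+1}{4L}g_l$.
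\end{enumerate}
\noindent Return $x_M$.

\algrule

\section{Convergence Analysis}\label{se:conv}

We analyze the adders, Algorithm~1 and Algorithm~2 in turn.

\begin{lemma}\label{le:adder}
Fix $p$ and $\delta>0$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:gen}, for every $N$ there is an $(N,H,\delta)$-adder for some finite $H$.
\item[(b)] Under Assumption~\ref{as:gauss}, for all large $d$ there is a $(2d,\,2\lceil6\ln p\rceil\tau,\,\delta)$-adder.
\item[(c)] Under Assumption~\ref{as:gauss}, fix $d$ and $\alpha<C_d/2$. For all large $H$ there is an $(N,H,\delta)$-adder with $N\ln p\ge\alpha dH$. On a bidirected tree, $\alpha<C_d$ suffices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to compute the OR of one bit per agent with arbitrarily small error probability, since all input bits can then be broadcast one at a time. Agents holding a one start active. In a stage of $tT_0$ rounds, active agents send $\sqrt P\,\mathbf 1$ and the others send $0$. Each agent adds all entries it receives and divides by $d\sqrt P$. It becomes active if the result exceeds $t/(2m)$.

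This statistic is the number of active transmissions received, plus noise of variance at most $tT_0m\sigma^2/P$. For large $t$, Chebyshev's inequality makes all these noises smaller than $t/(2m)$ in magnitude during $m-1$ stages, with probability as close to one as desired. On that event, an empty active set stays empty. A nonempty proper active set makes at least $t$ transmissions to its complement in each stage, so it gains a member.

(b) By (F1), for large $d$ each arc of the time-expanded graph reliably carries an integer number of symbols, at least $dc_{ij}/(3\ln p)$. By \eqref{eq:super}, $\lceil6\ln p\rceil\tau$ rounds provide $2d$ edge-disjoint paths between every ordered pair. By (F3), one such period delivers the sum to agent~1, and a second broadcasts it. The number of link uses does not depend on $d$, so the total error probability tends to zero.

(c) Group the rounds into blocks of length $n$ and apply (F1) to each block. A static maximum flow decomposes into paths of length less than $m$. Repeating it for $t$ blocks carries $(1-o(1))nd(t-m)C_d/\ln p$ symbols between every ordered pair. Two periods, as in (b), take $2tn$ rounds. Choose $t$ large and let $n\to\infty$. On a bidirected tree, summation and broadcast use disjoint links, each of capacity at least $C_d$. They can be pipelined with a delay of at most $2m$ blocks, which removes the factor two.
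\end{proof}

\begin{lemma}\label{le:sim}
Let $\bar H=H+20H_0\ln(1/\delta)$. Algorithm~1 completes $n$ slots within $n\bar H$ rounds. Moreover:
\begin{enumerate}
\item[(a)] If $n$ is a power of two, then with probability at least $1-7\delta$, after slot $n$ all agents hold the same prefix of the ideal answers, of length at least $n/2$.
\item[(b)] Almost surely, in every sufficiently late round $k$, all agents report the estimate given by a common prefix of the ideal answers, of length at least $(1-4\delta)k/\bar H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of tests per slot is at most $\sum_{\ell\ge1}2^{-\ell}(8\ln(8^\ell/\delta)+9)\le20\ln(1/\delta)$. This gives the time bound.

Step I: Sound slots are correct. If $s_j=\sum_iu_i$, the true sum satisfies \eqref{eq:match}, because the floor of a sum of $m$ numbers exceeds the sum of their floors by an integer in $[0,m-1]$. A sound unerased slot therefore holds the correct answer to the query posed in it, also when that answer is $\bot$. Erasures remove only suffixes, so each unerased query was computed from the unerased answers that now precede it. By induction, if all slots are sound, all agents hold the same prefix of the ideal answers.

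Step II: Fault probabilities. A dyadic block of $2^\ell$ slots has \emph{level} $\ell$. A single slot is \emph{faulty} if it is unsound after part c). A block of level $\ell\ge1$ is faulty if some verdict in its check is wrong. We claim that, given the past, a fault at level $\ell$ has probability at most $\delta8^{-\ell}$.

If $v\ne\sum_iv_i$, then $\ip{\omega_l}{v-\sum_iv_i}$ is uniform modulo one. So $v$ satisfies \eqref{eq:match} for the correct $s_j$ with probability at most $(2m/p)^N$. Comparing volumes shows that there are at most $(5B/\sqrt d+3)^d$ candidates $v$. With \eqref{eq:hash}, this proves the claim for $\ell=0$.

A test with a correct addition always passes if $\sum_iw_i=0$. Otherwise $p\ip\omega{\sum_iw_i}\bmod p$ is uniform on $[0,p)$ or on $\Z_p$, and the test passes with probability at most $2m/p\le1/8$. Each test is thus right at all agents with conditional probability at least $3/4$. The Azuma--Hoeffding inequality proves the claim for $\ell\ge1$.

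Step III: Progress. All slots of a nonfaulty block are sound when that block is completed. A check erases slots only if its block, or one of the two halves, is faulty. Charge $2^{\ell+1}$ to each fault at level $\ell$, and let $X_n$ be the total charge after slot $n$. At most $X_n$ slots have been erased. The sum of the conditional expected charges is at most
\[
\sum_{\ell\ge0}n2^{-\ell}\,2^{\ell+1}\delta8^{-\ell}\le3\delta n .
\]
Part (a) follows from Markov's inequality and the fault probability of the block $[1,n]$.

The martingale part of $X_n$ has variance at most $\sum_\ell n2^{-\ell}4^{\ell+1}\delta8^{-\ell}=O(n)$. Doob's inequality and the Borel--Cantelli lemma along powers of two give $\limsup X_n/n\le3\delta$ almost surely. Also, a fault of level at least $\ell$ occurs within the first $4^{\ell+1}$ slots with probability $O(4^{-\ell})$. Almost surely this happens for only finitely many $\ell$. At the times in part e), the interval $[1,n]$ is a union of maximal dyadic blocks of level at least $\ell$, none altered since its completion. So all slots are sound at all late reporting times. These times are $O(\sqrt n)$ slots apart, which proves (b).
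\end{proof}

\begin{lemma}\label{le:epoch}
Let $D=\|\theta-\theta^*\|$, and let $Y$ be the number of queries in the ideal run of $\mathrm{Epoch}(\theta,\rho,M)$. Then
\begin{align*}
\E[F(x_M)-F(\theta^*)]&\le4L(D^2+\rho^2)/M^2,\\
(\E Y^2)^{1/2}&\le15M(1+D/\rho).
\end{align*}
\end{lemma}

\begin{proof}
Write $G_l=\nabla F(y_l)$, $a_l=\frac{l+1}{4L}$, $A_l=\frac{l(l+1)}{8L}$, and
\[
\Phi_l=A_l(F(x_l)-F(\theta^*))+\tfrac12\|z_l-\theta^*\|^2 .
\]
Given the past, $g_l$ has mean $G_l$, and $\|g_l-G_l\|\le\lambda_l$. With $\E_l$ denoting this conditional expectation,
\begin{align*}
\E_lF(x_{l+1})&\le F(y_l)-(\|G_l\|^2-\lambda_l^2)/(2L),\\
\E_l\|z_{l+1}-\theta^*\|^2&\le\|z_l-\theta^*\|^2-2a_l\ip{G_l}{z_l-\theta^*}\\
&\quad+a_l^2(\|G_l\|^2+\lambda_l^2).
\end{align*}
Since $A_{l+1}=A_l+a_l$ and $A_{l+1}y_l=A_lx_l+a_lz_l$, convexity gives
\[
A_{l+1}F(y_l)-A_lF(x_l)-a_lF(\theta^*)\le a_l\ip{G_l}{z_l-\theta^*}.
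\]
Put $\gamma_l=\|G_l\|/\lambda_l$. The three inequalities yield
\[
\E_l\Phi_{l+1}-\Phi_l\le\frac{(l+1)^2}{32L^2}(5\lambda_l^2-\|G_l\|^2)=\frac{\rho^2(5-\gamma_l^2)}{32M}.
\]
Summing over $l$, we obtain
\[
\E\Phi_M+\frac{\rho^2}{32M}\sum_l\E\gamma_l^2\le\frac{D^2+\rho^2}{2}.
\]
This proves the first bound, and also $\frac1M\sum_l\E\gamma_l^2\le16(1+D/\rho)^2$.

In part b), $\|\sum_i\lfloor v_i/2^t\rfloor\|\le m\sqrt d\,(2^{-t}(1+\gamma_l)+1)$. Iteration $l$ therefore makes at most $2\lceil\log_2(1+\gamma_l)\rceil+1\le3+3\gamma_l$ queries. The second bound follows.
\end{proof}

\begin{theorem}\label{th:linear}
Under Assumptions~\ref{as:f} and~\ref{as:gen}, there is an algorithm for which the following holds almost surely.
\begin{enumerate}
\item[(a)] If $\mu>0$, then
\[
\limsup_{k\to\infty}\frac1k\ln\max_i\|\theta_i^k-\theta^*\|\le-\frac{c}{\sqrt\kappa},
\]
where $c>0$ depends only on $m$, $d$, $T_0$ and $P/\sigma^2$.
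\item[(b)] If $\mu=0$, then $F(\theta_i^k)-F(\theta^*)=O(k^{-2}\ln^4k)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta=1/100$ and $N$ satisfying \eqref{eq:hash}. By Lemmas~\ref{le:adder}(a) and~\ref{le:sim}(b), it suffices to prove the rates for an ideal run, counting queries in place of rounds. The estimate is the output of the last completed epoch.

(a) Let $M=\lceil8\sqrt\kappa\rceil$, $\theta_{(0)}=0$, and
\[
\theta_{(r+1)}=\mathrm{Epoch}(\theta_{(r)},2^{-r}R,M).
\]
Let $Y_r$ count the queries of this epoch, and put $\xi_r=2^r\|\theta_{(r)}-\theta^*\|/R$. Lemma~\ref{le:epoch} and strong convexity give $\E[\xi_{r+1}^2\mid\text{past}]\le(\xi_r^2+1)/2$. Hence
\begin{equation}\label{eq:moments}
\E\xi_r^2\le1,\qquad\E Y_r^2\le(30M)^2 .
\end{equation}
By Borel--Cantelli, $\xi_r\le r$ for all large $r$. Given the past, $\xi_{r+1}$ has mean at most $(\xi_r+1)/\sqrt2$, and $Y_r$ has mean at most $15M(1+\xi_r)$. Apply the strong law for $L^2$-bounded martingale differences to both sequences. The upper limit of the running averages is at most $1+\sqrt2$ for $\xi_r$, and hence less than $52M$ for $Y_r$. Thus, for all large $r$, the error is at most $r2^{-r}R$ after $r$ epochs, which use at most $52Mr$ queries.

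(b) Run $\mathrm{Epoch}(0,R,2^r)$ for $r=1,2,\dots$. By Lemma~\ref{le:epoch} and Borel--Cantelli, every late epoch uses at most $r2^r$ queries and has optimality gap at most $r^24^{-r}LR^2$. After $n$ queries, the last completed epoch satisfies $2^r\le n=O(r2^r)$, which proves the claim.
\end{proof}

\section{The Optimal Convergence Exponent}\label{se:exponent}

Fix a Gaussian network, the dimension $d$, and $L\ge\mu>0$, $R>0$. Let $\Aopt$ be the supremum of all $\alpha$ for which a single algorithm achieves
\[
\limsup_{k\to\infty}\frac1k\ln\max_i\|\theta_i^k-\theta^*\|\le-\alpha\quad\text{almost surely}
\]
on every problem that satisfies Assumption~\ref{as:f} and has $\nabla F$ differentiable at $\theta^*$. The last condition is generic. Since $\nabla F$ is a Lipschitz bijection, Rademacher's theorem shows that it holds for almost every linear perturbation of any $F$.

In the averaging problem, the agents hold independent uniform $z_i\in[0,1)^d$. Let $\Aavg$ be the supremum of all $\alpha$ for which there are $H$-round protocols that give every agent $\frac1m\sum_iz_i$ within $e^{-\alpha H}$, with probability tending to one as $H\to\infty$.

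We need a program that gains almost $\ln B$ nats of accuracy per query. Local rates independent of $\kappa$ are familiar from compressed Newton methods \cite{iqr}. Here the constant must also be sharp.

\begin{lemma}\label{le:newton}
Suppose $\chi\triangleq16md\kappa/B\le1/(6\kappa)$, and let $M\ge1$ be an integer. There is a program of radius $B$ whose ideal error after $n$ queries, on every problem above, is at most
\[
\exp\Big(-\frac{M\ln(1/\chi)-\ln(3\kappa)}{M+d+2}\,n+O(1)\Big).
\]
The $O(1)$ term may depend on the problem.
\end{lemma}

\begin{proof}
Put $\beta=2m\sqrt d/B$, so that $\chi=8\sqrt d\,\kappa\beta$. To \emph{measure} an average of local vectors \emph{at scale $s$}, the agents round them down on a grid of width $\beta s/\sqrt d$ and make one query. Any answer other than $\bot$ gives the average within $\beta s$. If the average has norm at most $s$, the integer sum has norm at most $B/2+m\sqrt d\le B$, so the answer is not $\bot$.

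The program keeps a pair $(\theta,\rho)$ with $\|\theta-\theta^*\|\le\rho$, starting from $(0,R)$. It repeats the following cycle of $M+d+2$ queries.
\begin{enumerate}
\item Measure $\nabla F(\theta)$ at scale $L\rho$, obtaining $g$, and put $\theta'=\theta-g/L$.
\item Measure $(\nabla F(\theta+\rho\mathbf e_l)-\nabla F(\theta))/\rho$ at scale $L$ for $l\in[d]$, obtaining the columns of a matrix $\hat J$.
\item Put $x_0=\theta$. For $l<M$, measure $\nabla F(x_l)$ at scale $L\rho\chi^l$, obtaining $g_l$, and put $x_{l+1}=x_l-\hat J^{-1}g_l$. If the answer is $\bot$ or $\hat J$ is singular, put $x_{l+1}=x_l$.
\item Measure $\nabla F(x_M)$ at scale $s=L\rho\chi^M$. If the result is a vector of norm at most $2s$, move to $(x_M,3\kappa\chi^M\rho)$. Otherwise move to $(\theta',(1-\frac1{2\kappa})\rho)$.
\end{enumerate}
Both moves preserve the invariant. In the first, $\|x_M-\theta^*\|\le\|\nabla F(x_M)\|/\mu\le3s/\mu$. In the second, $\|\theta'-\theta^*\|\le(1-1/\kappa+\beta)\rho$. Both shrink $\rho$ by a fixed factor, so $\rho\to0$.

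Let $J^*$ be the derivative of $\nabla F$ at $\theta^*$. Its singular values are at least $\mu$. Once $\rho$ is small enough, we have $\|\hat J-J^*\|\le2\sqrt d\,\beta L\le\mu/2$, and
\[
\|\nabla F(x)-J^*(x-\theta^*)\|\le\beta L\|x-\theta^*\|
\]
whenever $\|x-\theta^*\|\le\rho$. Then $\|x_l-\theta^*\|\le\rho\chi^l$ implies
\[
\|x_{l+1}-\theta^*\|\le\frac2\mu(2\sqrt d+2)\beta L\rho\chi^l\le\rho\chi^{l+1}.
\]
Every late cycle therefore makes the first move.
\end{proof}

\begin{theorem}\label{th:exponent}
Under Assumption~\ref{as:gauss}, for every $d\ge1$ and every condition number,
\[
\Aopt=\Aavg\qquad\text{and}\qquad C_d/2\le\Aavg\le C_d .
\]
On a bidirected tree, $\Aopt=C_d$.
\end{theorem}

\begin{proof}
Step I: Bounds on $\Aavg$. Let $A$ be a minimum cut and let $a\in A$. Given the other data, the output of an agent outside $A$ locates $z_a$ within $me^{-\alpha H}$ with probability $1-o(1)$. By Fano's inequality, this requires $(1-o(1))\alpha dH$ nats. So (F2) gives $\alpha\le C_d$.

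Conversely, expand each entry of $z_i$ to $\lfloor N/d\rfloor$ digits in base $\lfloor p/m\rfloor$, and add the digits by Lemma~\ref{le:adder}(c). Every digit sum is less than $p$, so it is recovered exactly. This achieves every exponent below $\frac{C_d}2\cdot\frac{\ln\lfloor p/m\rfloor}{\ln p}$, and twice that on a tree. Let $p\to\infty$.

Step II: $\Aopt\le\Aavg$. The objectives $f_i(\theta)=\frac\mu2\|\theta-Rz_i/\sqrt d\|^2$ are admissible, and their minimizer is a rescaled average. An almost sure exponent $\alpha$ for each choice of the $z_i$ gives every smaller exponent in probability for random $z_i$.

Step III: $\Aopt\ge\Aavg$. Fix $0<\alpha<\Aavg$, $p$, $\delta$ and $M$. For large $H$, put
\[
t=\Big\lfloor\frac{\alpha H-\ln(4m)}{\ln(mp)}\Big\rfloor .
\]
We turn an averaging protocol into a $(dt,H,\delta/2)$-adder. Agent $i$ writes $t$ symbols in each entry of a vector $\tilde u_i\in[0,1)^d$, as digits in base $mp$. No carries occur in $\sum_i\tilde u_i$. The agents average the vectors $z_i=\tilde u_i+o_i\bmod1$, where the $o_i$ are independent uniform dithers from the seed. These $z_i$ are independent and uniform for every input. With probability at least $1-\delta/2$, all agents thus learn $\sum_i\tilde u_i\bmod1$ within $me^{-\alpha H}\le(mp)^{-t}/4$. Rounding recovers all digit sums.

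The radius $B=(\delta/16)(p/2m)^t$ satisfies \eqref{eq:hash} for large $H$. The short adder comes from Lemma~\ref{le:adder}(a), so $H_0$ does not depend on $H$. Execute the program of Lemma~\ref{le:newton} by Algorithm~1. By Lemma~\ref{le:sim}(b), the guaranteed almost sure exponent tends, as $H\to\infty$, to
\[
(1-4\delta)\,\frac{M}{M+d+2}\cdot\frac{\ln(p/2m)}{\ln(mp)}\,\alpha .
\]
Let $M,p\to\infty$ and $\delta\to0$.
\end{proof}

\section{The Optimal Number of Rounds in High Dimension}\label{se:minimax}

The algorithm of Theorem~\ref{th:exponent} learns a Hessian, which is too expensive when $d$ is large and the accuracy is fixed. We now show that, in this regime, conditioning and delay both have an unavoidable cost.

Let $T^*(\varepsilon)$ be the least $T$ for which some algorithm achieves $\max_i\|\theta_i^T-\theta^*\|\le\varepsilon R$ with probability at least $2/3$ on every problem satisfying Assumption~\ref{as:f}.

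We begin with two lemmas about independent Haar-distributed $n\times n$ orthogonal matrices $U$ and $V$. Suppose orthonormal vectors $u_1,u_2,\dots$ are chosen adaptively, from the earlier images and from randomness independent of $U$. By invariance of Haar measure, $Uu_t$ is then conditionally uniform on the unit sphere orthogonal to $Uu_1,\dots,Uu_{t-1}$. Any sequence of products $v\mapsto Uv$ can be put in this form, by multiplying only the new orthogonal component of each $v$.

\begin{lemma}\label{le:frame}
Let $r\ge2$ and $n\ge r^2$. Suppose the law of $(U,\Omega)$ has a density, with second moment at most $e^{\Lambda n}$, relative to a law under which $U$ is Haar and independent of $\Omega$. A procedure chooses at most $r$ orthonormal vectors $u_t$, and projections $Q_t$ of rank at most $r$, as functions of $\Omega,Uu_1,\dots,Uu_{t-1}$. Then $Z=\sum_t\|Q_tUu_t\|^2$ satisfies
\[
\E e^{nZ/16}\le e^{(\Lambda+1)n/2}.
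\]
\end{lemma}

\begin{proof}
Under the reference law, $Uu_t$ is conditionally uniform on the sphere of a subspace of dimension $n'\ge n/2$. Let $g$ be standard Gaussian in that subspace. Jensen's inequality over $\|g\|^2$ gives, conditionally on the past,
\[
\E e^{n'\|Q_tUu_t\|^2/4}\le\E e^{\|Q_tg\|^2/4}\le2^{r/2}.
\]
So $e^{nZ/8}$ has reference mean at most $2^{r^2/2}\le e^n$. Apply the Cauchy--Schwarz inequality.
\end{proof}

For a random unit vector $z$ and an observation $X$, let $\K(z\mid X)$ be the expected sum of the $r$ largest eigenvalues of $\E[zz^T\mid X]$. If a random projection $Q$ of rank at most $r$ is conditionally independent of $z$ given $X$, then
\begin{equation}\label{eq:K}
\E\|Qz\|^2\le\K(z\mid X).
\end{equation}
Equality holds for some $Q$ that is a function of $X$. Thus $\K$ measures how well an observer can confine $z$ to a small subspace.

We say that an observation $\Gamma'$ \emph{leaks at most $s$ about $U$ given $\Gamma$} if the following holds for all values of $(U,V,\Gamma)$: the conditional law of $\Gamma'$ has a density with second moment at most $e^{sn}$, relative to a reference law depending only on $(V,\Gamma)$. We omit ``given $\Gamma$'' when $\Gamma$ is constant.

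The proof of the next lemma borrows the idea of conditioning on a random number of samples \cite{rt}, and the greedy exposure used in lifting theorems \cite{gpw}.

\begin{lemma}\label{le:key}
For $K,J\ge1$ and $\eta\in(0,1)$, there is an $r\ge1/\eta$, polynomial in $K,J,1/\eta$, such that the following holds for $n\ge r^2$. Let $z=z(U,V)$ be a unit vector that a procedure knowing $V$ finds with at most $J$ products with $U$, the last of them applied to $z$. Suppose that:
\begin{enumerate}
\item[(i)] $U$ and $V$ are independent given $\Gamma$, and also given $(\Gamma,\Gamma')$;
\item[(ii)] $\Gamma$ leaks at most $K$ about $U$, and $\Gamma'$ leaks at most $1/32$ about $U$ given $\Gamma$.
\end{enumerate}
Then
\begin{equation}\label{eq:key}
\K(Uz\mid V,\Gamma,\Gamma')\le\frac{\K(z\mid U,\Gamma)+\K(z\mid U,\Gamma,\Gamma')}2+\eta .
\end{equation}
In particular, taking $\Gamma'$ constant,
\begin{equation}\label{eq:key2}
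\K(Uz\mid V,\Gamma)\le\K(z\mid U,\Gamma)+\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\lceil1000K/\eta^2\rceil$ and $r=M^3J$. Let the projection $Q(V,\Gamma,\Gamma')$ attain the left side of \eqref{eq:key}.

Step I: Replicas. Given $(U,\Gamma)$, do the following independently for each $i\in[M]$.
\begin{itemize}
\item Draw $V_{i0}$ from the law of $V$ given $\Gamma$.
\item Draw $\Gamma_i'$ from the conditional law of $\Gamma'$ at $(U,V_{i0},\Gamma)$.
\item Draw $V_{il}$, $l\in[M^2]$, independently from the conditional law of $V$ at $(\Gamma,\Gamma_i')$.
\item Draw an independent uniform index $\ell_i\in[M^2]$.
\end{itemize}
By (i), each $(U,V_{il},\Gamma,\Gamma_i')$ has the law of $(U,V,\Gamma,\Gamma')$.

For $I\subseteq[M]$, let $\Omega_I$ consist of $\Gamma$ and the replicas indexed by $I$. Drawing $\Gamma$ and the $\Gamma_i'$ from their reference laws makes $\Omega_I$ independent of $U$. By (ii) and iterated conditioning, Lemma~\ref{le:frame} applies to $(U,\Omega_I)$ with $\Lambda=K+|I|/32$.

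Put $z_{il}=z(U,V_{il})$ and $Q_{il}=Q(V_{il},\Gamma,\Gamma_i')$. Let $E_{il}$ be the span of the vectors multiplied by $U$ in finding $z_{il}$, so that $z_{il}\in E_{il}$. Write $z_i=z_{i\ell_i}$ and $Q_i=Q_{i\ell_i}$. Starting from $S_1=\{0\}$, define
\[
S_{il}=S_i+\sum_{1\le l'<l}E_{il'},\qquad S_i^+=S_{i\ell_i}.
\]
Let $\tilde Q_i$ project onto the orthogonal complement of $US_i$ within $US_i+\mathrm{range}(Q_i)$. Call $i$ \emph{bad} if
\[
\|\tilde Q_iU(P_{S_i^+}-P_{S_i})\|^2>1/2 .
\]
Put $S_{i+1}=S_i^+$ if $i$ is bad, and $S_{i+1}=S_i$ otherwise. All $S_{il}$ have dimension at most $r$, and all $\tilde Q_i$ have rank at most $r$.

Step II: Few indices are bad. Let $h=\lceil32(K+3)\rceil$, and fix a set $I$ of size $h$. Consider the procedure that uses only $\Omega_I$, goes through $I$ in order, and treats every index as bad. For each $i\in I$, it multiplies an orthonormal basis of the new part of $S_i^+$ by $U$. It pairs these vectors with $\tilde Q_i$, which is determined by $\Omega_I$ and the earlier images.

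If $I$ is the set of the first $h$ bad indices, this procedure reproduces the actual subspaces, and its sum $Z$ exceeds $h/2$. By Lemma~\ref{le:frame} and Markov's inequality, this has probability at most
\[
\exp\Big(n\Big[\frac{K+1}2+\frac h{64}-\frac h{32}\Big]\Big)\le e^{-n}.
\]
A union bound over $I$ shows that the expected number of bad indices is at most $h+M2^Me^{-n}\le h+1$.

Step III: The part of $z_i$ outside $S_i^+$ contributes little. Fix $i$, and put
\[
Z_i=\sum_{l=1}^{M^2}\|Q_{il}U(P_{S_{i,l+1}}-P_{S_{il}})\|_F^2 .
\]
For a fixed $I\subseteq[i-1]$, define $Z_{i,I}$ in the same way, but with $S_i$ built from the indices in $I$. Lemma~\ref{le:frame} applies to $Z_{i,I}$ with $\Lambda=K+M$, using zero projections while $S_i$ is built. Since $Z_i\le\max_IZ_{i,I}$, Jensen's inequality gives
\[
\E Z_i\le\frac{16}n\ln\big(2^Me^{(K+M+1)n/2}\big)\le24M .
\]
We have $z_{il}\in S_{i,l+1}$, and $\ell_i$ is independent of the summands of $Z_i$. Hence $\epsilon_i=\|Q_iU(I-P_{S_i^+})z_i\|$ satisfies
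\[
\E\epsilon_i^2\le\E Z_i/M^2\le24/M .
\]

Step IV: Combining the bounds. The range of $Q_i$ lies in the orthogonal sum of $US_i$ and the range of $\tilde Q_i$. If $i$ is not bad, it follows that
\begin{align*}
\|Q_iUP_{S_i^+}z_i\|^2&\le\|P_{S_i}z_i\|^2+\tfrac12\|(P_{S_i^+}-P_{S_i})z_i\|^2\\
&=\tfrac12\|P_{S_i}z_i\|^2+\tfrac12\|P_{S_i^+}z_i\|^2 .
\end{align*}
All these vectors have norm at most one, so in every case
\[
\|Q_iUz_i\|^2\le\frac{\|P_{S_i}z_i\|^2+\|P_{S_i^+}z_i\|^2}2+2\epsilon_i+\mathbf 1[i\text{ bad}].
\]
Given $(U,\Gamma)$, the space $S_i$ is independent of $z_i$. Given $(U,\Gamma,\Gamma_i')$, so is $S_i^+$, since it does not use $V_{i\ell_i}$. Take expectations, apply \eqref{eq:K}, and average over $i$. The error term is at most $2\sqrt{24/M}+(h+1)/M\le\eta$.
\end{proof}

We now apply the lemma across a cut of the time-expanded graph. Such cuts have been used for other distributed problems in \cite{cllr,hwz,egp}.

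\begin{theorem}\label{th:minimax}
There are absolute constants $c_1,c_2,\kappa_0,\varepsilon_0>0$ such that, for every network satisfying Assumption~\ref{as:gauss}, all $\kappa\ge\kappa_0$ and $\varepsilon\le\varepsilon_0$, and all large $d$,
\[
c_1\tau\sqrt\kappa\,\ln\frac1\varepsilon\le T^*(\varepsilon)\le c_2(\ln m)\,\tau\sqrt\kappa\,\ln\frac1\varepsilon .
\]
For the upper bound, the threshold on $d$ depends only on the network. For the lower bound, it is a fixed polynomial in $\kappa$, $1/\varepsilon$ and $\tau\sum_{i,j}c_{ij}$, and quadratic objectives suffice.
\end{theorem}

\begin{proof}
Step I proves the upper bound, and Steps II--V prove the lower bound.

Step I: The upper bound. Take $\delta=1/100$, a prime $p\in[16m^2,32m^2]$, $B=2m\sqrt d$ and $N=2d$. For large $d$, condition \eqref{eq:hash} holds, and Lemma~\ref{le:adder}(b) supplies both adders with $\bar H=O(\tau\ln m)$. Use the program of Theorem~\ref{th:linear}(a), and let $r=\lceil\log_2(4/\varepsilon)\rceil$. By \eqref{eq:moments}, with probability at least $7/8$, the point $\theta_{(r)}$ is within $\varepsilon R$ of $\theta^*$ and is reached within $480Mr$ queries. Stop Algorithm~1 after a number of slots that is the first power of two above $960Mr$, and output $\theta_{(r)}$. By Lemma~\ref{le:sim}(a), the failure probability is at most $1/8+7/100<1/3$.

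Step II: A hard problem. Choose $a\ne b$ with $\phi_{ab}(\tau-1)<1$. Put
\[
n=\lfloor d/2\rfloor,\quad q=1-2/\sqrt\kappa,\quad\beta=\tfrac R2\sqrt{1-q^2}.
\]
For $\theta=(x,y)\in\R^n\times\R^n$, let
\[
f_a=\frac{mL}8\|y-qUx\|^2,\quad f_b=\frac{mL}8\|x-qVy-\beta\mathbf e_1\|^2,
\]
and let the other objectives vanish. If $d$ is odd, add $m\mu\theta_d^2/2$ to $f_a$ for the extra coordinate. The map $W(x,y)=(Vy,Ux)$ is orthogonal, so the Hessian $\frac L4(I-qW)^T(I-qW)$ has its spectrum in $[\mu,L]$. The minimizer is $(x^*,qUx^*)$, where
\[
x^*=\beta\sum_{j\ge0}q^{2j}x_j,\qquad x_j=(VU)^j\mathbf e_1 .
\]

The matrix $VU$ is Haar and independent of $U$. For $1\le j\le n$, the vector $x_j$ is obtained by $j$ adaptive products with it. So $x_j$ lies in the span of a uniformly random orthonormal $j$-frame that is independent of $U$. For any projection $Q$ depending only on $U$, we get
\begin{equation}\label{eq:base}
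\E\|Qx_j\|^2\le j\,\mathrm{rank}(Q)/n\qquad(j\ge1),
\end{equation}
the case $j>n$ being trivial. Since $\ip{x_i}{x_j}=\ip{\mathbf e_1}{x_{|i-j|}}$,
\begin{equation}\label{eq:orth}
\E|\ip{x_i}{x_j}|\le\sqrt{|i-j|/n}\qquad(i\ne j).
\end{equation}

Consider an algorithm that succeeds in $T$ rounds. We may assume $T\le\tau\sqrt\kappa\ln(1/\varepsilon)$. Put $\nu=\lfloor(\tau-1)/288\rfloor$. Pad the algorithm to $t^*=\lceil T/(\nu+1)\rceil$ windows of $\nu+1\ge\tau/288$ rounds. In Steps III and IV, the seed is fixed.

Step III: One window. By \eqref{eq:super}, $\phi_{ab}(\nu)\le1/288$. The max-flow min-cut theorem gives sets $A_0\subseteq\dots\subseteq A_\nu$ with $a\in A_0$, $b\notin A_\nu$, and
\[
\sum_{k<\nu}\ \sum_{i\in A_k,\,j\notin A_{k+1}}c_{ij}\le1/288 .
\]
Put $A_{\nu+1}=[m]$. A signal received on link $(i,j)$ in round $k\in\{0,\dots,\nu\}$ of a window is called
\begin{itemize}
\item \emph{outer} if $i\notin A_k$;
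\item \emph{crossing} if $i\in A_k$ and $j\notin A_{k+1}$;
\item \emph{inner} if $i\in A_k$ and $j\in A_{k+1}$.
\end{itemize}
Let $\Gamma$ consist of all signals received anywhere before the window. Let $\Gamma'$ consist of the outer and crossing signals of the window, and $\Gamma''$ of the inner ones.

Given $(U,V)$, the density of the signals is a product of one Gaussian factor per link use. Each factor depends on its sender's objective and received signals. No factor involves both $U$ and $V$, so these matrices are independent given $\Gamma$. The sender of an outer signal is not $a$, and has received no inner signal in the window. Its factor therefore depends only on $(V,\Gamma,\Gamma')$. The sender of a crossing or inner signal is not $b$, so its factor does not involve $V$. Consequently,
\begin{equation}\label{eq:ci}
(U,\Gamma'')\text{ is independent of }V\text{ given }(\Gamma,\Gamma').
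\end{equation}

To bound the leaks, use $N(0,(P+\sigma_{ij}^2)I)$ as the reference law of a signal. With $\varrho=P/\sigma_{ij}^2$, a Gaussian integral shows that the relative density of $N(w,\sigma_{ij}^2I)$ has second moment
\[
\Big(\frac{1+\varrho}{\sqrt{1+2\varrho}}\Big)^d\exp\Big(\frac{\|w\|^2}{\sigma_{ij}^2(1+2\varrho)}\Big)\le e^{3dc_{ij}}\le e^{9nc_{ij}} .
\]
Here we used $\varrho/(1+2\varrho)\le\ln(1+\varrho)$. These bounds multiply over successive signals, and marginalization cannot increase the second moment.

If the crossing signals are replaced by reference noise, the law of $\Gamma'$ depends only on $(V,\Gamma)$. Thus $\Gamma'$ leaks at most $9/288=1/32$ about $U$ given $\Gamma$. Replacing all signals shows that any collection of signals leaks at most
\[
K=1+9t^*(\nu+1)\sum_{i,j}c_{ij}
\]
about either matrix.

Step IV: A recursion. Put
\[
J=\Big\lfloor\frac{\sqrt\kappa}8\ln\frac1{8\varepsilon}\Big\rfloor,\qquad\eta=\frac{\varepsilon^2}{32J^2}.
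\]
Take $r$ from Lemma~\ref{le:key} for the parameters $K$, $J+1$ and $\eta$, and assume $n\ge r^2$. Let $\psi_j(t)$ be $\K(x_j\mid\cdot)$ for an observer who sees $U$ and all signals of the first $t$ windows. For window $t\ge1$ and $j<J$,
\begin{align*}
\psi_{j+1}(t)&=\K(VUx_j\mid U,\Gamma,\Gamma')\\
&\le\K(Ux_j\mid V,\Gamma,\Gamma')+\eta\\
&\le\tfrac12\psi_j(t-1)+\tfrac12\psi_j(t)+2\eta .
\end{align*}
The first line uses \eqref{eq:ci}. The second is \eqref{eq:key2} with $U$ and $V$ exchanged and with the observation $(\Gamma,\Gamma')$. The third uses \eqref{eq:key} and \eqref{eq:ci}.

We have $\psi_0(t)\le1$, and \eqref{eq:base} gives $\psi_j(0)\le jr/n\le j\eta$ for $j\ge1$. Induction on $j$ yields
\begin{equation}\label{eq:tail}
\psi_j(t)\le2^t(3/4)^j+2j\eta\qquad(j\le J).
\end{equation}

Step V: An accurate output reveals late vectors $x_j$. Put
\[
G=\lceil\sqrt\kappa/2\rceil,\qquad v=\sum_{j=J-G+1}^Jx_j .
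\]
For suitable $\kappa_0$ and $\varepsilon_0$, we have $G\le J/2$ and $\ln(1/q)\le4/\sqrt\kappa$. Hence $q^{2J}\ge8\varepsilon$. Also $\beta\sqrt G\ge R/2$.

For orthonormal $x_j$ we would have $\|\theta^*\|^2=R^2/4$, $\|v\|^2=G$ and $\ip{x^*}v\ge4\varepsilon R\sqrt G$. By \eqref{eq:orth}, the off-diagonal terms in $\|\theta^*\|^2/R^2$, $\|v\|^2$ and $\ip{x^*}v/R$ have expected magnitude at most $\mathrm{poly}(\kappa,J)/\sqrt n$. So, for $n$ above a polynomial threshold, Markov's inequality gives with probability at least $3/4$
\[
\|\theta^*\|\le R,\quad\|v\|\le2\sqrt G,\quad\ip{x^*}v\ge3\varepsilon R\sqrt G .
\]

On these instances the algorithm succeeds with probability at least $2/3$. When it does, the first block $\hat x$ of agent $a$'s output satisfies $\|\hat x\|\le2R$ and $\ip{\hat x}v\ge\varepsilon R\sqrt G$. Let $\hat Q$ project onto the span of $\hat x$. The Cauchy--Schwarz inequality gives
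\[
\E\sum_{j=J-G+1}^J\|\hat Qx_j\|^2\ge\frac34\cdot\frac23\cdot\frac{\varepsilon^2}4=\frac{\varepsilon^2}8 .
\]

For each seed, $\hat Q$ is a function of $U$ and the signals. By \eqref{eq:K} and \eqref{eq:tail}, the left side is at most $4\cdot2^{t^*}(3/4)^{J/2}+\varepsilon^2/16$. Therefore
\[
t^*\ln2\ge\frac J2\ln\frac43-\ln\frac{64}{\varepsilon^2}.
\]
For large $\kappa_0$ and small $\varepsilon_0$, this gives $t^*\ge2$ and $t^*=\Omega(\sqrt\kappa\ln(1/\varepsilon))$. Finally, $T\ge(t^*-1)(\nu+1)\ge t^*\tau/576$.
\end{proof}

\begin{remark}
On the line of Remark~\ref{re:tau}, the optimal number of rounds is $(m+1/c)\sqrt\kappa\ln(1/\varepsilon)$ up to a factor $O(\ln m)$. The costs of distance and of noise thus add, and do not multiply.
\end{remark}

\begin{remark}
The convex case follows. Let $\mu=0$, and ask for an optimality gap of at most $\varepsilon LR^2$ with $\varepsilon$ small. In high dimension, one epoch of Algorithm~2 achieves this with probability $2/3$ in $O(\tau\ln m/\sqrt\varepsilon)$ rounds. Conversely, on a problem with $\kappa=\varepsilon_0^2/(2\varepsilon)$, such a gap forces a distance of at most $\varepsilon_0R$ from $\theta^*$. So Theorem~\ref{th:minimax} gives the lower bound $\Omega(\tau/\sqrt\varepsilon)$.
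\end{remark}

\section{Conclusions}\label{se:concl}

Persistent link noise does not force distributed optimization to converge sublinearly. With bounded power, an accelerated linear rate is attainable almost surely, even on unknown time-varying directed graphs. On Gaussian networks, a fixed problem that is twice differentiable at its solution can eventually be solved exactly as fast as an average can be computed. In high dimension, each of the $\sqrt\kappa\ln(1/\varepsilon)$ accelerated iterations costs one quickest-flow time, up to a logarithmic factor, whatever the algorithm.

Two quantitative gaps remain. One is the factor $\ln m$ in Theorem~\ref{th:minimax}. The other is the value of $\Aavg$ within $[C_d/2,C_d]$ on general graphs, which is closely related to the all-reduce problem studied in \cite{zs}. Our algorithms use a common seed and exact local gradients, and their decoding step is an exhaustive search, so we make no claim of computational efficiency. Finally, the approach works by correcting the noise. It therefore gives no privacy guarantee, and it does not replace methods that inject noise for differential privacy.

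\end{document}
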